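\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\ul}{\underline}

\begin{document}
\title{Fractional Dehn twists and the genus of open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller and Hubbard proved that a braid whose fractional Dehn twist coefficient is large compared with its number of strands realizes the braid index. We show that the corresponding statement for open books is false in every genus $g\geq 3$. There is a genus $g$ monodromy which, after any number of boundary twists, describes a contact homology sphere that is also supported by a genus two open book with two binding components. Among open books with connected binding, we prove that sufficient twisting forces the genus to be minimal if and only if $g\leq 2$. The positive half comes from a graded form of Hedden and Mark's twisted surgery triangle: a $3$-manifold containing a fibered knot of genus at least two with twist coefficient greater than two contains no fibered knot of genus one.
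\end{abstract}
\maketitle

\section{Introduction}

An open book $(S,\phi)$ consists of a compact connected oriented surface $S$, the page, and a diffeomorphism $\phi$ of $S$ that is the identity near $\partial S$. It determines a closed oriented $3$-manifold and a contact structure on it, which the open book is said to support \cite{TW,Giroux}. When $\partial S$ is connected, the fractional Dehn twist coefficient $\tau(\phi)\in\Q$ records how far the boundary rotates during a free isotopy from $\phi$ to its Nielsen-Thurston representative. If $t_\partial$ is the right-handed twist parallel to $\partial S$, then
\[
\tau(\phi\, t_\partial)=\tau(\phi)+1 \qquad\text{and}\qquad \tau(\phi^{-1})=-\tau(\phi),
\]
and $\tau(\phi)\geq 0$ whenever the supported contact structure is tight \cite{Malyutin,HKM}. The same definition applies to braids.

Every contact manifold has many supporting open books, and it is hard to recognize the simplest ones. Call an open book \emph{minimal} if no other open book supporting the same contact manifold has a page of larger Euler characteristic; that is, if it realizes the support norm of Etnyre and Ozbagci \cite{EO}. For braids, the analogous property is guaranteed by twisting. This was conjectured by Malyutin and Netsvetaev \cite{MN} and proved by Feller and Hubbard.

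\begin{theorem*}\cite{FH1} An $n$-strand braid $\beta$ with $|\tau(\beta)|>n-1$ realizes the braid index of its closure.
\end{theorem*}

Feller and Hubbard took up the problem for open books in \cite{FH2}. Using branched double covers of non-minimal braids, they found non-minimal open books with arbitrarily large twist coefficient. The genus of those examples has to grow with the twisting, because of the theorem above. So they rule out a universal threshold, but they leave open the actual analogue of the theorem, in which the threshold may depend on the page.

\begin{question}\label{q:main} Fix $g\geq 1$. Is there a constant $C_g$ such that every genus $g$ open book with connected binding and $\tau(\phi)>C_g$ is minimal? Does such an open book at least have the smallest genus among the open books with connected binding that support its contact structure?
\end{question}

To our knowledge neither part has been answered for any $g\geq 2$. Our main result is that the analogue fails, even for homology spheres, and that twisting does not force the complexity of a contact structure to grow with $g$ at all.

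\begin{thm}\label{thm1} For every $g\geq 3$ there is an open book $(S,\phi)$ of genus $g$ with connected binding that has the following property. For every $n\in\Z$, the open book $(S,\phi\, t_\partial^n)$ describes an integer homology sphere, and its contact structure is also supported by an open book whose page has genus two and two boundary components. This contact structure is tight for all large $n$.
\end{thm}

The second page has Euler characteristic $-4$, while $\chi(S)=1-2g\leq -5$. One positive stabilization turns it into a genus three page with connected boundary. If we allow first homology, we can do better still.

\begin{thm}\label{thm2} For every $g\geq 3$ there is an open book $(S,\phi)$ of genus $g$ with connected binding such that, for every $n\in\Z$, the contact structure of $(S,\phi\, t_\partial^n)$ is also supported by an open book of genus two with connected binding. The underlying manifolds have $H_1\cong\Z$, and the contact structures are tight for all large $n$.
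\end{thm}

Genus two cannot be improved upon here, for a reason that involves only the underlying manifold.

\begin{thm}\label{thm3} Let $(S,\phi)$ be an open book for $Y$ with connected binding and genus at least two. If $|\tau(\phi)|>2$, then $Y$ contains no fibered knot of genus less than two.
\end{thm}

The twist coefficients of fibered knots in $S^3$ are at most $1$ in absolute value (see \cite{HM}), which disposes of genus one. We therefore have a complete answer to the second part of Question \ref{q:main}.

\begin{corollary}\label{cor:answer} Sufficient twisting forces a genus $g$ open book with connected binding to have the smallest genus among such open books for its contact structure if and only if $g\leq 2$. For $g\leq2$ the condition $|\tau(\phi)|>2$ suffices.
\end{corollary}

Our starting point for Theorem \ref{thm3} is the work of Hedden and Mark \cite{HM}. They regard $n$ boundary twists as $-1/n$ surgery on the binding, and compare the Floer homology before and after by an exact triangle whose third term contains $n$ copies of the extremal Floer group of the zero surgery. Counting these copies bounds $|\tau|$ by the rank of Floer homology and shows that enough twisting produces a tight structure. (Further rank bounds have recently been obtained by Binns and Hubbard \cite{BH}.) To prove Theorem \ref{thm3}, we show that the $n$ copies occupy $n$ different degrees as soon as $g\geq2$, which is something a genus one open book cannot accommodate. For Theorems \ref{thm1} and \ref{thm2}, we quote Hedden and Mark's tightness theorem and exploit the fact that boundary twisting does not depend on the choice of fibration. A knot that fibers in two ways acquires twisting in both at once, although the two fibers can have very different genera. A further surgery then destroys the smaller fibration, and the homology with it, at the cost of a single puncture in the smaller page.

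The first part of Question \ref{q:main} has a negative answer for $g\geq3$ by Theorem \ref{thm1}. It has a positive answer for $g=1$: disk and annulus open books describe manifolds with no reduced Floer homology, in which $|\tau|$ is uniformly bounded \cite{HM}. We have not settled the one remaining comparison.

\begin{question} Can a genus two open book with connected binding and arbitrarily large twist coefficient support the same contact structure as a smaller open book with disconnected binding?
\end{question}

The paper is arranged as follows. Section \ref{proofsec} constructs the examples and proves Theorems \ref{thm1} and \ref{thm2}. Section \ref{gradedsec} adds gradings to the surgery triangle and proves Theorem \ref{thm3}, and Section \ref{braidsec} records a consequence for braids. The last section supplies the contact geometry used to identify the two contact structures in our examples.

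\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofsec}

Fix $k\geq1$ and put $g=k+2$. The construction has four steps.
\begin{enumerate}
\item Write down a genus two monodromy together with a circle-valued function on the page that the monodromy moves in one direction only.
\item Use this function to build a second fibration of the binding exterior. It agrees with the first near the boundary and has fiber of genus $g$.
\item Show that the two fibrations support the same contact structure, however many boundary twists are added. This gives Theorem \ref{thm2}.
\item Find a knot that generates first homology, is a one-strand braid for the first fibration, and lies on a page of the second. Surgery on it punctures the first page and changes the second monodromy by a Dehn twist. This gives Theorem \ref{thm1}.
\end{enumerate}

The one technical point is to keep track of the contact structure, and of a transverse knot in it, while the fibration changes. What we need is the following statement, whose proof is deferred to Section \ref{contactsec}.

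\begin{prop}\label{prop:contact} Let $K\subset Y$ be a knot with exterior $E$, and let $\Theta_0,\Theta_1:E\to\R/\Z$ be fibrations which agree near $\partial E$ and define open books $(S_0,\phi_0)$ and $(S_1,\phi_1)$ with binding $K$. Suppose some vector field on $E$ is positively transverse to the fibers of both.
\begin{enumerate}
\item[(a)] The two open books support isotopic contact structures.
\item[(b)] Let $L$ be an oriented knot in the interior of a page of $\Theta_1$ that is positively transverse to the pages of $\Theta_0$ and meets each of them once. Then the contact structure of $(S_1,\phi_1t_L^{-1})$ is also supported by an open book whose page is $S_0$ with an open disk removed.
\end{enumerate}
\end{prop}

\subsection{Essentials of the Proof}

Give the torus $(\R/\Z)^2$ coordinates $(x,y)$, and let $D_1$ and $D_2$ be the disks of radius $1/10$ about $(0,0)$ and $(1/2,0)$. Delete a smaller concentric open disk from $D_1$, and replace a smaller concentric disk in $D_2$ by a one-holed torus $H$. The result is a surface $\Sigma$ of genus two with connected boundary. Fix a collar $C\subset D_1$ of $\partial\Sigma$. The surface is the union of
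\[
P=\{|x|\leq 1/4\},\qquad Q=\{|x-1/2|\leq 1/8\}\supset H,
\]
and two annuli which miss $D_1\cup D_2$. Note that $\chi(P)=-1$ and $\chi(Q)=-2$.

Choose two smooth functions on $\Sigma$. The first, $f:\Sigma\to\R/\Z$, equals $y$ outside $D_1\cup D_2$, takes values in $[-1/10,1/10]$ inside these disks, and vanishes on $C$ and on $H$. The second, $h:\Sigma\to[0,k]$, equals $0$ on $P$, equals $k$ on $Q$, and depends only on $x$ in the two annuli.

Let $\psi$ be the identity on $P\cup Q$, and set $\psi(x,y)=(x,y+h(x))$ on the annuli. This is a diffeomorphism because $k$ is an integer. Let $\sigma$ be the product of the monodromy of a trefoil, supported in $H$, with a Dehn twist supported in the band $|y-1/2|<1/10$ that moves points only in the $x$ direction. Take $t_\partial$ to be supported in the interior of $C$, and put
\[
\gamma_n=t_\partial^n\circ\sigma\circ\psi .
\]
Both $\sigma$ and $t_\partial$ preserve $f$, so
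\begin{equation}\label{eq:cocycle}
f\circ\gamma_n=f+h \pmod 1 .
\end{equation}
Let $Y_n$ be the manifold of the open book $(\Sigma,\gamma_n)$. The exterior of the binding is
\[
E_n=\Sigma\times[0,1]\,/\,(p,1)\sim(\gamma_n(p),0).
\]
Choose a smooth nondecreasing function $\kappa:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and define
\[
\Theta_0(p,z)=z,\qquad \Theta_1(p,z)=z+f(p)+\kappa(z)h(p).
\]
By \eqref{eq:cocycle}, $\Theta_1$ descends to a smooth map $E_n\to\R/\Z$.

\begin{lemma}\label{lem:second} The map $\Theta_1$ defines an open book for $Y_n$ with the same binding as $\Theta_0$, and $\partial_z$ is positively transverse to the pages of both. This open book has the form $(S,\Phi\, t_\partial^n)$, where $S$ has genus $k+2$ and neither $S$ nor $\Phi$ depends on $n$.
\end{lemma}

\begin{proof} We have $\partial_z\Theta_1=1+\kappa'h\geq1$, so $\Theta_1$ is a submersion and $\partial_z$ is positively transverse to its level sets. On the mapping torus of $C$ the two maps coincide. Hence $\Theta_1$ is a fibration whose fiber $S$ has a single boundary component, a longitude of the binding. The fiber is connected, since $\Theta_1$ has degree one on a meridian. The integer $n$ enters only in the gluing of $C\times[0,1]$. There the fibrations coincide, so changing $n$ changes both monodromies by the same power of the boundary twist.

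To compute the genus, take $S=\Theta_1^{-1}(1/4)$. It meets the page $\Sigma\times\{0\}$ transversely in the circle $f^{-1}(1/4)$. Cutting along this circle does not change $\chi(S)$, and the cut surface is a level set in $\Sigma\times[0,1]$, whose definition involves neither $\sigma$ nor $n$. For this computation we may therefore replace $\gamma_n$ by $\psi$, which also satisfies \eqref{eq:cocycle}.

The mapping torus of $\psi$ is the union of $P\times S^1$, $Q\times S^1$ and two copies of $T^2\times I$. For $p\in P\cup Q$, the restriction of $\Theta_1$ to the circle $\{p\}\times S^1$ is a covering of degree $1+h(p)$. So the fiber meets $P\times S^1$ in a copy of $P$, and meets $Q\times S^1$ in a $(k+1)$-fold cover of $Q$. It meets each $T^2\times I$ in the fiber of a fibration of that piece, which has Euler characteristic zero. Thus $\chi(S)=-1-2(k+1)$, and $S$ has genus $k+2$.
\end{proof}

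Now consider the curve
\[
L(z)=\big((1/5,\ 1/4-z),\ z\big)\in\Sigma\times[0,1],\qquad 0\leq z\leq1 .
\]
The map $\gamma_n$ is the identity near $(1/5,1/4)$, so $L$ closes up to a smooth knot in $E_n$. It is positively transverse to the pages of $\Theta_0$ and meets each once. On the circle $x=1/5$ we have $f=y$ and $h=0$, so $\Theta_1\equiv1/4$ along $L$. Thus $L$ is a curve on $S$. It avoids the mapping torus of $C$, so this curve is independent of $n$.

\begin{lemma}\label{lem:homology} We have $H_1(Y_n;\Z)\cong\Z$, and every integral surgery on $L\subset Y_n$ is an integer homology sphere.
\end{lemma}

\begin{proof} The group $H_1(Y_n)$ is the cokernel of $(\gamma_n)_*-1$ on
\[
H_1(\Sigma)=\Z A\oplus\Z B\oplus H_1(H),
\]
where $A$ and $B$ are circles in the $x$ and $y$ directions. The map $\psi$ twists $k$ times in opposite senses about the two homologous components of $\partial Q$. It therefore acts trivially on homology, as does $t_\partial$. The map $\sigma$ fixes $A$ and sends $B$ to $B\pm A$, and $\sigma_*-1$ is invertible on $H_1(H)$. So the cokernel is $\Z$.

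The integral class $[d\Theta_0-d\Theta_1]\in H^1(E_n)$ vanishes on $\partial E_n$, so it extends to $Y_n$. It takes the value $1$ on $L$. Hence $L$ generates $H_1(Y_n)$, and a surface dual to this class meets $L$ algebraically once. It follows that the meridian of $L$ is null-homologous in $Y_n\setminus L$. Consequently $H_1(Y_n\setminus L)\cong H_1(Y_n)$, and this group is generated by any longitude of $L$. Filling along a longitude kills it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}] By Lemma \ref{lem:second} and Proposition \ref{prop:contact}(a), the genus $g$ open book $(S,\Phi\, t_\partial^n)$ and the genus two open book $(\Sigma,\gamma_n)$ support the same contact structure on $Y_n$. Together with Lemma \ref{lem:homology}, this gives Theorem \ref{thm2} with $\phi=\Phi$, apart from tightness.

For Theorem \ref{thm1}, put $\phi=\Phi\, t_L^{-1}$. The manifold of $(S,\phi\, t_\partial^n)$ is obtained from $Y_n$ by integral surgery on $L$, so it is a homology sphere by Lemma \ref{lem:homology}. By Proposition \ref{prop:contact}(b), its contact structure is supported by an open book whose page is $\Sigma$ with a disk removed.

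Finally, Hedden and Mark's theorem \cite[Theorem 2]{HM} states that, for any open book $(S,\phi)$ with connected binding, $(S,\phi\, t_\partial^n)$ supports a tight contact structure once $n$ is large enough. This applies to both families.
\end{proof}

\section{Graded Obstruction}\label{gradedsec}

In this section we prove Theorem \ref{thm3}. We first show that twisting spreads Floer homology over many degrees when the genus is at least two. We then show that it occupies only one degree in the presence of a genus one fibered knot.

\subsection{Gradings in the Surgery Triangle}

Let $\Lambda$ be the Novikov field over $\Z/2\Z$, and let $\Lambda_\omega$ be the coefficient module determined by a class $\omega\in H^2(Y;\R)$. Given a knot $K\subset Y$, we represent $\omega$ by a form vanishing near $K$ and extend it by zero to all surgeries on $K$. Let $C_m$ be the cyclic group of order $m\geq1$. We use the following results of \cite{HM}, numbered as in its first arXiv version. Here $K$ is the binding of an open book $(S,\phi)$ of genus $g$, so that $(S,\phi\, t_\partial^m)$ is an open book for $Y_{-1/m}(K)$.

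\begin{enumerate}
\item[(A)] \cite[Theorem 5.1]{HM} There is a $U$-equivariant exact triangle
\begin{multline*}
\cdots\to HF^+(-Y;\Lambda_\omega)\xrightarrow{\ G\ }\ul{HF}^+(-Y_0(K);\Lambda_\omega[C_m])\\
\xrightarrow{\ F\ }HF^+(-Y_{-1/m}(K);\Lambda_\omega)\to\cdots .
\end{multline*}
The maps $F$ and $G$ count holomorphic triangles for the two $2$-handle cobordisms. The map $G$ is the cobordism map with values in $\ul{HF}^+(-Y_0(K);\Lambda_\omega[T^{\pm1}])$, followed by the change of coefficients $T^m=1$. The exponent of $T$ records intersection number with the core of the zero surgery.

\item[(B)] \cite[Lemma 2.1]{HM} If $g\geq2$, exactly one \spinc\ structure $\ttt$ on $Y_0(K)$ whose Chern class takes the value $2-2g$ on the capped page has nonzero Floer homology. For any coefficient module $\mathbb A$, the group $\ul{HF}^+(-Y_0(K),\ttt;\mathbb A)$ is a copy of $\mathbb A$, carried by a single intersection point that does not depend on $\mathbb A$, and $U$ acts on it as zero. The same holds for $g=1$ if $\mathbb A$ is an algebra over $\Lambda_\omega$, for a class $\omega$ on $Y_0(K)$ that is nonzero on the capped page (see also \cite{AP}).

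\item[(C)] \cite[Lemma 2.2 and the proof of Proposition 2.4]{HM} If $g\geq2$ and $(S,\phi\, t_\partial^m)$ supports an overtwisted contact structure, then $F$ vanishes on the summand corresponding to $\ttt$.
\end{enumerate}

Each \spinc\ structure on $Y_0(K)$ extends uniquely over either $2$-handle cobordism. So a given summand of the middle group in (A) interacts with only one \spinc\ structure on each of the other two manifolds.

Write $\mathcal Q(Y,\s;\omega)$ for the cokernel of $U$ on $HF^+(-Y,\s;\Lambda_\omega)$. It is relatively $\Z$-graded when $c_1(\s)$ is torsion.

\begin{prop}\label{prop:spread} Suppose $g\geq2$ and $\tau(\phi)<-m$ for an integer $m\geq1$. Then there is a \spinc\ structure $\s$ on $Y$ such that $\mathcal Q(Y,\s;\omega)\neq0$ for every $\omega$. If $c_1(\s)$ is torsion, then $\mathcal Q(Y,\s;\omega)$ is nonzero in at least $m$ different degrees.
\end{prop}

\begin{proof} Since $\tau(\phi\, t_\partial^m)<0$, the open book $(S,\phi\, t_\partial^m)$ supports an overtwisted structure. By (C) and exactness, $G$ maps onto the summand corresponding to $\ttt$. Let $\s$ be the \spinc\ structure on $Y$ cobordant to $\ttt$. By (A) and (B), the resulting surjection is a composition
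\[
HF^+(-Y,\s;\Lambda_\omega)\xrightarrow{\ \widetilde G\ }\Lambda[T^{\pm1}]\longrightarrow\Lambda[T^{\pm1}]/(T^m-1).
\]
The action of $U$ on $\Lambda[T^{\pm1}]$ is zero, so $\widetilde G$ factors through $\mathcal Q(Y,\s;\omega)$. This proves the first claim.

Suppose that $c_1(\s)$ is torsion. Write $H_2(Y_0(K))=H_2(Y)\oplus\Z\widehat S$, where $\widehat S$ is the capped page. The class $c_1(\ttt)$ vanishes on the first summand. A periodic domain whose $\widehat S$-coordinate is $j$ therefore has Maslov index $\pm j(2g-2)$, and it contributes the monomial $T^{\pm j}$. Hence the complex with coefficients in $\Lambda_\omega[T^{\pm1}]$ has a relative $\Z$-grading in which $T$ has degree $\pm(2g-2)$. By additivity of the Maslov index, $\widetilde G$ is homogeneous for this grading; compare \cite{JM}.

Because $2g-2\neq0$, each graded piece of $\Lambda[T^{\pm1}]$ is spanned by at most one monomial. Thus each graded piece of $\mathcal Q(Y,\s;\omega)$ has image of dimension at most one. These images together span the $m$-dimensional space $\Lambda[T^{\pm1}]/(T^m-1)$, so at least $m$ of them are nonzero.
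\end{proof}

\begin{remark} Section 4 of the first version of \cite{HM} assigns a single degree to the classes detected by $G$. Since the grading in $\ttt$ is only cyclic, that argument determines their degrees modulo $2g-2$, and we do not use it. One can see the spreading directly in $\Sigma(2,5,10n+1)$, which has a genus two open book with $\tau=n+1/10$. For one orientation, its reduced Floer homology has rank two in each of the degrees $2,4,\dots,2n$ \cite{Nemethi}.
\end{remark}

\subsection{Open Books of Genus One}

\begin{lemma}\label{lem:genusone} If $Y$ contains a fibered knot of genus one, then there is a class $\omega\in H^2(Y;\R)$ such that $\mathcal Q(Y,\s;\omega)$ vanishes when $c_1(\s)$ is not torsion, and is supported in at most one degree when $c_1(\s)$ is torsion.
\end{lemma}

\begin{proof} Suppose first that $b_1(Y)=0$, and take $\omega=0$. Baldwin \cite{Baldwin} computed $HF^+$ for all rational homology spheres with a genus one open book with connected binding, and $-Y$ is such a manifold. In every case the reduced Floer homology is free abelian and lies in a single \spinc\ structure and a single degree. The cokernel of $U$ is a quotient of the reduced homology, so the lemma follows.

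Now let $b_1(Y)>0$. The monodromy of the genus one knot $J$ then acts on homology with eigenvalue $1$, and so is unipotent. The kernel of this action is generated by $t_\partial$. Hence the monodromy is $t_a^jt_\partial^d$ for some nonseparating curve $a$ and some $j,d\in\Z$. Let $\omega$ be Poincar\'e dual to a curve in a page that crosses $a$ once.

Let $Z$ be the manifold with monodromy $t_a^j$. A nonseparating arc disjoint from $a$ sweeps out a sphere in $Z$ on which $\omega$ is nonzero. Therefore $HF^+(-Z;\Lambda_\omega)=0$ \cite{AP}. This settles the case $d=0$.

If $d\neq0$, apply (A) with $m=|d|$, to the binding in $Y$ if $d<0$ and to the binding in $Z$ if $d>0$. Accordingly $G$ or $F$ is an isomorphism between $HF^+(-Y;\Lambda_\omega)$ and $\ul{HF}^+(-M;\Lambda_\omega[C_m])$, where $M=Y_0(J)$. The manifold $M$ is a circle bundle over a torus with fiber $a$. The torus swept out by $a$ is the preimage of an essential circle in the base, so it is the fiber of another fibration of $M$ over $S^1$. The class $\omega$ is nonzero on this fiber.

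Since $H_2(M)$ is generated by tori, the adjunction inequality shows that only torsion \spinc\ structures on $M$ have nonzero Floer homology. Every torus bundle is zero surgery on a genus one fibered knot, so (B) applies to the new fibration. It shows that $\ul{HF}^+(-M;\Lambda_\omega[C_m])$ lies in one \spinc\ structure and is carried by one intersection point. As the \spinc\ structure is torsion, the coefficients do not shift the grading, and the group lies in one degree. The cobordant \spinc\ structure on $Y$ is also torsion, so $F$ and $G$ are homogeneous. We conclude that all of $HF^+(-Y;\Lambda_\omega)$ lies in one torsion \spinc\ structure and one degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}] The open book $(S,\phi^{-1})$ describes $-Y$, and the conclusion does not depend on orientation. So we may assume $\tau(\phi)<-2$. A manifold with a fibered knot of genus zero is $S^3$, which also contains one of genus one. It is therefore enough to exclude genus one.

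If $Y$ had a genus one fibered knot, we could choose $\omega$ as in Lemma \ref{lem:genusone}. Proposition \ref{prop:spread} with $m=2$ gives a \spinc\ structure $\s$ for which $\mathcal Q(Y,\s;\omega)$ is nonzero, and is nonzero in two different degrees if $c_1(\s)$ is torsion. This contradicts the lemma whether or not $c_1(\s)$ is torsion.
\end{proof}

\section{Application to Braids}\label{braidsec}

Theorem \ref{thm3} has a consequence for braids in which, unlike in \cite{FH1}, the threshold is independent of the number of strands. The conclusion is weaker than minimality, but it depends only on the branched double cover.

\begin{cor} Let $\beta$ be a braid on an odd number $n\geq5$ of strands with $|\tau(\beta)|>4$. Then every link with the same branched double cover as the closure of $\beta$ has braid index at least four.
\end{cor}

\begin{proof} The braid axis lifts to a fibered knot of genus $(n-1)/2\geq2$ in the branched double cover, with twist coefficient $\tau(\beta)/2$ \cite[Section 3]{HM}. A link of braid index at most three is the closure of a $3$-braid, whose axis lifts to a fibered knot of genus one. Now apply Theorem \ref{thm3}.
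\end{proof}

\section{Fibrations and Transverse Surgery}\label{contactsec}

Here we prove Proposition \ref{prop:contact}. Following Thurston \cite{Thurston}, we deform one fibration into the other through nonsingular closed $1$-forms, and we run the construction of Thurston and Winkelnkemper \cite{TW} and Giroux's uniqueness argument \cite{Giroux} along the deformation. Part (a) is in the spirit of Etnyre and Van Horn-Morris \cite{EV}, who identify the contact structure of a fibered link, in the tight case, by the sharpness of the Bennequin bound. We give a direct argument because part (b) requires us to carry a transverse knot along.

Fix a collar of $\partial E$ with coordinates $(r,\varphi,z)\in(0,1]\times(\R/\Z)^2$. Here $\partial E=\{r=1\}$, the $z$-circles are meridians of $K$, and $dr\wedge d\varphi\wedge dz>0$. Call a closed nowhere vanishing $1$-form $\theta$ on $E$ \emph{standard} if it equals $dz$ on the collar. Call a $1$-form $\alpha$ \emph{adapted} to $\theta$ if
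\[
d\alpha\wedge\theta>0\ \text{ on }E,\qquad \alpha=r\,d\varphi+M\,dz\ \text{ near }\partial E
\]
for some constant $M$. For all large $R$, the form $\alpha+R\theta$ is then a positive contact form. It extends over the neighborhood of $K$ by the usual rotationally symmetric model \cite{TW}, smoothly in any parameters. When $\theta$ is the differential of the fibration of an open book, the resulting contact structure is the supported one. The forms adapted to $\theta$ make up a convex set, and each of them is also adapted to all standard forms close to $\theta$.

\begin{lemma}\label{lem:adapted} Every standard form $\theta$ has an adapted form.
\end{lemma}

\begin{proof} Choose a vector field $V$ with $\theta(V)=1$ that equals $\partial_z$ on the collar. Its flow preserves $\theta$ and $\partial E$. The union of the leaves of $\ker\theta$ that meet $\partial E$ is therefore invariant under the flow. A union of leaves that is invariant under this transverse flow is open and closed, so every leaf meets $\partial E$.

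Let $E'=E\setminus\{r>1/2\}$. Given $p\in E'$, take an embedded arc in its leaf that passes through $p$ and ends transversely on $\partial E$. A neighborhood of the arc is a box with positive coordinates $(u,v,w)$ centered at $p$, in which $\theta=dw$, $|u|\leq1$, and the face $u=1$ lies in $\partial E$. Put
\[
\beta_p=A(u)B(v,w)\,dv .
\]
Here $A$ is nondecreasing, vanishes near $u=-1$, and has $A'(0)>0$, while $B\geq0$ is a bump function with $B(0,0)>0$. This form extends by zero to $E$, and $d\beta_p\wedge\theta=A'B\,du\wedge dv\wedge dw$ is nonnegative everywhere and positive at $p$. A finite sum of such forms gives $\beta$ with $d\beta\wedge\theta>0$ on $E'$.

Let $c$ be a cutoff function equal to $1$ on $E'$ and to $0$ near $\partial E$. Let $b(r)$ be nondecreasing, zero near $r=0$, and equal to $r$ for $r\geq1/2$. Then $\eta c\beta+b(r)\,d\varphi$ is adapted to $\theta$ for small $\eta>0$.
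\end{proof}

\begin{lemma}\label{lem:path} Suppose that $\theta_s=(1-s)\theta_0+s\theta_1$ is standard for all $s\in[0,1]$. Let $L$ be empty, or an oriented knot in the interior of $E$ along which $\theta_0>0$ and $\theta_1\geq0$. For $i=0,1$, let $\alpha_i$ be adapted to $\theta_i$ and positive along $L$, and let $\xi_i$ be the contact structure on $Y$ defined by $\alpha_i+R\theta_i$. For large $R$ there is a contactomorphism $(Y,\xi_0)\to(Y,\xi_1)$ that is isotopic to the identity through diffeomorphisms preserving $L$.
\end{lemma}

\begin{proof} By Lemma \ref{lem:adapted}, openness and convexity, a partition of unity in $s$ produces a smooth family $\alpha_s$ adapted to $\theta_s$ with the given endpoints. Adding $Ns(1-s)\theta_0$ to $\alpha_s$ changes neither $d\alpha_s$ nor the endpoints, and for large $N$ it makes every $\alpha_s$ positive along $L$. For large $R$, the forms $\alpha_s+R\theta_s$ then define a path of contact structures $\xi_s$ on $Y$, all positively transverse to $L$.

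Gray's theorem gives an isotopy $\Psi_s$ carrying $\xi_0$ to $\xi_s$. The knots $\Psi_s^{-1}(L)$ form a transverse isotopy in $(Y,\xi_0)$, which is induced by an ambient contact isotopy $\Psi'_s$. Each $\Psi_s\Psi'_s$ preserves $L$, and $\Psi_1\Psi_1'$ is the required map.
\end{proof}

We next recall inadmissible transverse surgery; see \cite{Conway} for details. Near a positive transverse knot $L$, the contact structure is the kernel of $dz+\rho\,d\vartheta$, where $\rho$ is the square of the radius. Given a non-meridional slope, we delete $L$ and attach a layer $T^2\times I$ in which the contact planes continue to rotate. We stop when the characteristic foliation first reaches the given slope, and collapse its leaves. The result depends only on the transverse knot and the slope. We use two standard facts. First, contact $(+1)$ surgery on a Legendrian knot is inadmissible surgery, with the same smooth slope, on its positive transverse push-off \cite{Conway}. Second, if the Legendrian knot lies on a page of a supporting open book and its contact framing is the page framing, then contact $(+1)$ surgery composes the monodromy with a left-handed twist about it \cite{Etnyre}.

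\begin{proof}[Proof of Proposition \ref{prop:contact}] Put $\theta_i=d\Theta_i$, and choose the collar so that both forms are standard. Every $\theta_s$ is positive on the given vector field, so it is standard as well. Part (a) now follows from Lemmas \ref{lem:adapted} and \ref{lem:path}.

For part (b) we make particular choices of $\alpha_0$ and $\alpha_1$. Suppose a primitive of an area form is prescribed on a thin neighborhood of a point, or of a nonseparating curve, in a page. Then it extends to a primitive of an area form on the page that equals $r\,d\varphi$ near the boundary. Indeed, choose an area form that has total area $1$ and the right values on the two neighborhoods, and choose any $1$-form extending the two given primitives. The error is a $2$-form of integral zero supported in the connected complement of the neighborhoods, so it has a primitive supported there. Primitives on pages spread to nearby pages along a transverse flow, and a partition of unity on the base circle patches them to an adapted form.

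\smallskip
\emph{The first fibration.} Choose coordinates $(\rho,\vartheta,z)$ near $L$ with $z=\Theta_0$. By the preceding paragraph, and after adding $\theta_0$, there is a form $\alpha_0$ adapted to $\theta_0$ that equals $\rho\,d\vartheta+dz$ near $L$. It is positive along $L$, and the contact form near $L$ is $(R+1)\,dz+\rho\,d\vartheta$.

Consider inadmissible surgery on $L$ with an integral slope $\partial_z+j\partial_\vartheta$. We may realize it by continuing the contact form over $-1\leq\rho\leq0$ as
\[
a(\rho)\,dz+\rho\,d\vartheta ,
\]
where $a=R+1$ near $\rho=0$, the ratio $a(\rho)/\rho$ has negative derivative for $\rho<0$, and $a(-1)=j$. We then collapse the torus $\rho=-1$ along the surgery slope. The fibration $z$ extends over the added layer and has degree one on the collapsed curves. It therefore defines an open book on the surgered manifold, with one new binding component and with page $S_0$ minus a disk. The differential of the contact form restricts to $d\rho\wedge d\vartheta>0$ on the new part of each page. The new binding component is oriented by $-\partial_\vartheta$, on which the form takes the value $1$. So this open book supports the surgered contact structure.

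\smallskip
\emph{The second fibration.} Since $\int_L\theta_0=1$, the curve $L$ is homologically nontrivial in $E$. It is therefore nonseparating in $S_1$, which has connected boundary. Choose positive coordinates $(v,w)$ on a thin annulus in its page so that $L=\{v=\eta\}$ for some small $\eta>0$, oriented by $\partial_w$. Choose $\alpha_1$ adapted to $\theta_1$ and restricting to $v\,dw$ on this annulus. Then $\alpha_1$ is positive along $L$. The curve $\{v=0\}$ is Legendrian, its contact framing is the page framing, and $L$ is its positive transverse push-off. By the two facts recalled above, inadmissible surgery on $L\subset(Y,\xi_1)$, with slope one more than the page framing, is supported by $(S_1,\phi_1t_L^{-1})$.

\smallskip
Lemma \ref{lem:path} gives a contactomorphism from $(Y,\xi_0)$ to $(Y,\xi_1)$ that preserves $L$ and each of its framings. The inadmissible surgeries along this integral slope are therefore contactomorphic. One is supported by $(S_1,\phi_1t_L^{-1})$, and the other by an open book whose page is $S_0$ minus a disk.
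\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y. Ai and T. Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{Baldwin} J. A. Baldwin, \emph{Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. \textbf{1} (2008).

\bibitem{BH} F. Binns and D. Hubbard, \emph{Fractional Dehn twist coefficients and rank bounds for categorified link invariants}, arXiv:2608.06201.

\bibitem{Conway} J. Conway, \emph{Transverse surgery on knots in contact $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{Etnyre} J. B. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. \textbf{5} (2006).

\bibitem{EO} J. B. Etnyre and B. Ozbagci, \emph{Invariants of contact structures from open books}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem{EV} J. B. Etnyre and J. Van Horn-Morris, \emph{Fibered transverse links and the Bennequin bound}, Int. Math. Res. Not. (2011).

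\bibitem{FH1} P. Feller and D. Hubbard, \emph{Braids with as many full twists as strands realize the braid index}, J. Topol. \textbf{12} (2019).

\bibitem{FH2} P. Feller and D. Hubbard, \emph{Examples of non-minimal open books with high fractional Dehn twist coefficient}, New York J. Math. \textbf{28} (2022).

\bibitem{Giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing, Vol. II (2002).

\bibitem{HM} M. Hedden and T. E. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. \textbf{324} (2018); arXiv:1501.01284.

\bibitem{HKM} K. Honda, W. H. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007).

\bibitem{JM} S. Jabuka and T. E. Mark, \emph{Product formulae for Ozsv\'ath-Szab\'o four-manifold invariants}, Geom. Topol. \textbf{12} (2008).

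\bibitem{Malyutin} A. V. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. \textbf{16} (2005).

\bibitem{MN} A. V. Malyutin and N. Yu. Netsvetaev, \emph{Dehornoy's ordering on the braid group and braid moves}, St. Petersburg Math. J. \textbf{15} (2004).

\bibitem{Nemethi} A. N\'emethi, \emph{On the Heegaard Floer homology of $S^3_{-p/q}(K)$}, arXiv:math/0410570.

\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339.

\bibitem{TW} W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975).

\end{thebibliography}
\end{document}
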